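\documentclass[aps,pre,twocolumn,amsmath,amssymb]{revtex4-2}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ee}{{\bf e}}
\newcommand{\cN}{{\cal N}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title{Proof of the growth law and the hull-enclosed area distribution
in the phase ordering of a two dimensional spin model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study coarsening from infinite temperature in an Ising ferromagnet on the triangular lattice. The dynamics is stochastic and at zero temperature, and a moving corner of a domain wall carries along the parallel corners that it blocks. We prove that the wall density lies between two constant multiples of $t^{-1/2}$. We also prove that the number of hulls per site enclosing an area larger than $A$ is asymptotic to $2c_h/(A+6t)$, with $c_h=1/(8\pi\sqrt3)$, uniformly in $A/t$. This is the law that Sicilia et al.\ tested in a liquid crystal [Phys.\ Rev.\ Lett.\ {\bf 101}, 197801 (2008)]. It had been derived for noiseless continuum walls with an assumed percolation initial state. Here it follows from microscopic rules, contains no fitted parameter, and remains valid in a finite imaging window.
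\end{abstract}
\maketitle

A system cooled suddenly into a phase with two equivalent ordered states breaks up into domains, which then grow. When the order parameter is not conserved, the accepted picture is that each wall moves with a velocity proportional to its curvature~\cite{AC}, and that the pattern has one length, $R(t)\sim t^{1/2}$~\cite{Bray}. The evidence for this picture is abundant. Beyond one dimension, however, it has proved hard to deduce from the microscopic dynamics of a disordered sample.

Its sharpest consequence in the plane concerns the {\it hulls}, that is, the closed domain walls. Under curvature flow the area inside any hull falls at a constant rate $\lambda_h$. Arenzon, Bray, Cugliandolo and Sicilia~\cite{ABCS,SABC} combined this fact with the percolation statistics of Cardy and Ziff~\cite{CZ} and obtained
\begin{equation}
n_h(A,t)=\frac{2c_h}{(A+\lambda_h t)^2},\qquad c_h=\frac1{8\pi\sqrt3},
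\label{eq:nh}
\end{equation}
for the number density of hulls enclosing an area $A$. Sicilia {\it et al.}~\cite{Exp} compared Eq.~(\ref{eq:nh}) with images of chiral domains in a liquid crystal, measured a growth exponent $0.45\pm0.10$, and proposed the formula as a test of the Allen-Cahn universality class. Almeida~\cite{Almeida} later confirmed its time dependence and its amplitude in a twisted nematic. The derivation, though, starts from smooth noiseless curves and takes percolation as an effective initial condition. The walls of a spin model are noisy, begin as lattice-scale tangles, and can reconnect~\cite{Blanchard}. For such models Eq.~(\ref{eq:nh}) has rested on simulations.

Rigorous work on lattice dynamics has dealt with other situations. For a single droplet at zero temperature, counting corners gives a linear loss of area~\cite{KD,CSS}, the wall maps locally to an exclusion process~\cite{Spohn}, and a smooth initial shape follows an anisotropic curvature flow~\cite{LST}. For strongly biased random initial states, the majority phase is known to take over quickly~\cite{FSS,GS}. We know of no two dimensional spin model for which Eq.~(\ref{eq:nh}), or matching upper and lower bounds on the growth law, have been proved after a symmetric quench.

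In this Letter we give such a model and prove both statements. The model differs from the usual random-sequential Glauber dynamics, for which the question stays open. We first describe the system, then establish the growth law, and use it to derive the distribution of areas.

Spins $s_x=\pm1$ sit on the triangular lattice, each at the centre of a hexagon of unit area. Those in an $L\times L$ lattice rhombus are initially independent and unbiased, and all others equal $+1$. The hexagon edges that separate antiparallel spins form disjoint simple loops, the hulls. A hull encloses $A$ sites and has $P$ edges, and the Ising excess energy is proportional to the sum of all perimeters $P$.

Let $\ee$ be one of the six nearest-neighbour vectors and $\ee_\pm$ its rotations by $\pm60^\circ$, so that $\ee=\ee_++\ee_-$. We call $x$ an {\it $\ee$-corner} if the spins at $x+\ee_-$, $x+\ee$ and $x+\ee_+$ are all antiparallel to $s_x$. The corner belongs to the hull that contains the three corresponding edges. A {\it stack} is a maximal string $x,x+\ee,\dots,x+(n-1)\ee$ of $\ee$-corners, with $n\ge1$. The dynamics is this: {\it for each of the six directions, every stack flips at rate one}. A site outside the rhombus has at most two neighbours inside it and never flips, so the process is a finite Markov chain.

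As Lemma~\ref{lem:area} will show, the rule can be run with nearest-neighbour single spin flips. One picks a site and a direction, and flips the spin if it is a corner and the flip neither cuts nor joins walls. After a success one tries the next site in the same direction at once. Away from stacks with $n\ge2$, a spin whose $k$ antiparallel neighbours form one arc simply flips at rate $1,2,3,6$ for $k=3,4,5,6$. The idea of moving a column of mutually blocking corners together is due to Luby, Randall and Sinclair, who used it for lozenge tilings~\cite{LRS,Wilson}. Their rates control the summed displacement of the walls, whereas ours control each wall separately.

Angular brackets denote averages over the initial state and the dynamics, and $c,C$ are positive absolute constants that may change from line to line. Let $\rho(t)=L^{-2}\av{\sum_{\rm hulls}P(t)}$ be the wall density. Let $\cN(A,t)$ be the number of hulls that enclose an area larger than $A\ge0$ at time $t$.

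\begin{theorem}\label{th:growth}
One has $\rho(t)\le Ct^{-1/2}$ for all $L$ and all $t>0$, and $\rho(t)\ge ct^{-1/2}$ for $1\le t\le cL^2$.
\end{theorem}

\begin{theorem}\label{th:hull}
Let $u=A+6t$. If $u\to\infty$ and $L^2/u\to\infty$, then, uniformly in $A/t$,
\begin{equation}
\left\langle\,\left|\frac{u\,\cN(A,t)}{L^2}-2c_h\right|\,\right\rangle\longrightarrow0 .
\label{eq:main}
\end{equation}
\end{theorem}

Theorem~\ref{th:growth} says that $R(t)=1/\rho(t)$ grows as $t^{1/2}$, with no logarithmic factor. Theorem~\ref{th:hull} is the integrated form of Eq.~(\ref{eq:nh}) with $\lambda_h=6$. It gives the content of any histogram bin whose width is a fixed fraction of $A+6t$, and it applies to a single large sample.

We begin with the motion of one hull. The corner count below is that of Refs.~\cite{KD,CSS}. The stacks make it exact for every shape and in the presence of all other walls.

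\begin{lemma}\label{lem:area}
From any initial configuration, hulls are never created, split or merged, and no perimeter ever increases. A hull disappears only when it encloses one site. Let $\tau$ be the time at which this happens, and set $A=P=0$ afterwards. Then
\begin{equation}
M(t)=A(t)-A(0)+6\min(t,\tau)
\label{eq:mart}
\end{equation}
is a martingale, and $\av{M(t)^2}\le\int_0^t\av{P(s)}\,ds$.
\end{lemma}

\begin{proof}
The antiparallel neighbours of an $\ee$-corner $x$ form a single arc, except when $x-\ee$ is antiparallel and both $x-\ee_\pm$ are parallel to $s_x$. This exception occurs exactly when $x-\ee$ is also an $\ee$-corner. Hence the first site of a stack has $k\ge3$ antiparallel neighbours in one arc. Once it has flipped, the second site has exactly three, namely those ahead of it, and so on along the stack.

For $k\le5$, such a flip replaces $k$ consecutive edges of one hull by the other $6-k$ edges of the hexagon. The interior vertices of the new path were on no wall. For $k=6$ the flip removes a hull of area one. This proves the statements about topology and perimeters.

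Follow a hull counterclockwise. It turns by $60^\circ$ at every vertex and makes six more left turns than right turns. Its corners correspond one to one to the pairs of consecutive equal turns: left-left if the site is inside the hull, right-right if it is outside. A cyclic sequence has as many left-right pairs as right-left pairs. So there are exactly six more inside corners than outside corners. Flipping an inside corner lowers $A$ by one, flipping an outside corner raises it by one, and each corner lies in exactly one stack. The drift of $A$ is therefore $-6$ until $\tau$.

The line along a stack crosses a given hull once just ahead of each of that hull's corners in the stack, and nowhere else between them. These corners thus alternate between inside and outside, and a move changes $A$ by at most one. The hull has at most $P$ corners, so the quadratic variation of $M$ grows at a mean rate of at most $P$.
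\end{proof}

In particular, every hull has mean lifetime exactly $A(0)/6$. The fluctuations around the linear law are governed by the perimeter, which we bound next.

Write a hull as a sequence of edge vectors $\xi_j$, $j\in\mathbb Z$, with period $P$. Let $v_1,v_2,v_3$ be the three edges leaving a chosen vertex of the honeycomb. Each $\xi_j$ equals some $\pm v_a$, and the signs alternate with $j$. A corner is a triple $\xi_{m-1},\xi_m,\xi_{m+1}$ with $\xi_{m-1}\ne\xi_{m+1}$. Its edges lie along three different axes, and the same three vectors in reverse order trace the other half of the hexagon. Corners in the same stack have no edge in common. A stack move therefore acts on a hull in two steps:

(i) for each of the hull's corners in the stack, $\xi_{m-1}$ and $\xi_{m+1}$ are exchanged;

(ii) backtracks, that is, adjacent pairs $\xi,-\xi$, are erased until none is left.

We compare $P$ with a coarse-grained length. For $a=1,2,3$ let the integer $h_a$ number the zigzag rows of vertices perpendicular to $v_a$. It changes by $\pm1$ along $\pm v_a$ and is constant along the other edges. Fix an integer $w\ge1$. A {\it crossing} is an arc of the hull along which some $h_a$ goes from one multiple of $w$ to an adjacent multiple, staying strictly between the two on the way. Let $X_w$ be the number of crossings, summed over $a$. Lauer~\cite{Lauer} used strip crossings to bound lengths under deterministic curvature flow. The following estimate plays the same role on the lattice, with a different proof.

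\begin{lemma}\label{lem:length}
From any initial configuration and for any hull, $X_w$ never increases and the range of each $h_a$ never grows. With $\ell=12w$, for all $T>0$,
\begin{equation}
\av{P(T)}\le \ell X_w(0)+\frac{3\ell^2}{T}\,P(0).
\label{eq:length}
\end{equation}
\end{lemma}

\begin{proof}
Record the successive values of $h_a$ along the hull, merging consecutive repetitions. Step (i) reverses three edges with different axes and leaves this record unchanged. Step (ii) can only delete an excursion of the form $h,h\pm1,h$. Neither can add a crossing or enlarge the range.

For Eq.~(\ref{eq:length}) we use the fact that antiparallel edges diffuse along the hull and annihilate on contact, much like walls in the Glauber chain~\cite{Glauber}. Call $(i,j)$ an {\it opposite pair} if $i<j$ and $\xi_j=-\xi_i$, and identify pairs that differ by a period. The distance $d=j-i$ of such a pair is odd, and $d\ge3$ on a hull. Let $G$ be the number of opposite pairs with $d\le\ell$. Define
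\begin{equation}
f(d)=[\max(\ell+2-d,0)]^2,\quad
\Psi=\ell^3P-\sum_{\rm pairs}f(d).
\end{equation}
The function $f$ is convex and non-increasing. Its sum over odd $d\ge1$ is $(\ell+1)(\ell+2)(\ell+3)/6\le\ell^3/2$. So the pairs that contain a given edge contribute at most $\ell^3$ in total, and $0\le\Psi\le\ell^3P$.

Erasing a backtrack cannot raise $\Psi$. The first term drops by $2\ell^3$, the deleted pairs account for at most $2\ell^3$, and the distances of all surviving pairs can only decrease. To bound the drift of $\Psi$ from above we may therefore ignore step (ii).

In step (i), let each edge carry a label through the exchanges. Whenever $\xi_{m-1}=\xi_{m+1}$, let these two labels also be exchanged at rate one, independently of everything else. This does not affect the hull or $\Psi$. Every label now jumps by $+2$ and by $-2$ at rate one each. The two members of an opposite pair have different parities, so four distinct exchanges act on the pair. Two of them, taken alone, send $d$ to $d+2$, and two send it to $d-2$.

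Some of these four may occur in the same move. Corners of a stack are edge-disjoint, so a move contains at most one exchange for $i$ and one for $j$. Suppose that it contains both. Then $\xi_i$ and $\xi_j$ are outer edges of two $\ee$-corners with the same $\ee$. Being on the same axis, they are corresponding sides of the two hexagons, and they are traversed in opposite senses. One is thus the first edge of its corner and the other is the last, and their labels jump in opposite directions. Both jumps change $d$ by the same amount $\sigma=\pm2$. By convexity,
\[
f(d+2\sigma)-f(d)\ge2\,[f(d+\sigma)-f(d)],
\]
so the joint move raises $f$ at least as much as the two separate moves would. The case $d=3$, $\sigma=-2$ cannot occur jointly, because the two corners would overlap. Hence the members of a pair never pass each other.

It follows that, under step (i), each $f(d)$ has drift at least $2[f(d+2)+f(d-2)-2f(d)]$. This is non-negative, and equals $16$ for $d\le\ell$. The drift of $\Psi$ is therefore at most $-16G$, and
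\begin{equation}
\int_0^T\av{G(s)}\,ds\le\frac{\ell^3P(0)}{16}.
\label{eq:virial}
\end{equation}

Finally, consider the $P$ segments $\xi_{i+1},\dots,\xi_{i+\ell}$ with $1\le i\le P$. Let $n_a^\pm$ count the edges $\pm v_a$ in a segment. If $|n_a^+-n_a^-|\ge2w$ for some $a$, the segment contains a crossing. Each crossing lies in at most $\ell$ segments, so there are at most $\ell X_w$ segments of this kind.

In any other segment $\sum_a|n_a^+-n_a^-|<\ell/2$, and so $\sum_a\min(n_a^+,n_a^-)>\ell/4$. By the Cauchy-Schwarz inequality it contains $\sum_an_a^+n_a^-\ge\ell^2/48$ opposite pairs. Each pair is counted at most $\ell$ times over all segments, so there are at most $48G/\ell$ segments of this second kind. Thus
\begin{equation}
P\le\ell X_w+48\,G/\ell .
\end{equation}
Average this over $[0,T]$, use Eq.~(\ref{eq:virial}), and recall that neither $P$ nor $X_w$ increases. The result is Eq.~(\ref{eq:length}).
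\end{proof}

So far the initial state has been arbitrary. Ours is critical site percolation, and we use four known facts about it.

(a) For any disc of radius $r\ge1/2$, the maximal number of edge-disjoint wall arcs that meet the disc and have diameter at least $r$ has second moment at most $C$. The probability that a wall joins the disc to the outside of the concentric disc of radius $Kr$ is at most $CK^{-\eta}$, for some $\eta>0$. These are the standard consequences of the Russo-Seymour-Welsh and van den Berg-Kesten inequalities applied to paths of minus spins~\cite{AB}. They persist when the spins outside any fixed set are turned to $+1$.

(b) As $r\to\infty$ and then $K\to\infty$, the probability that four disjoint wall arcs cross an annulus of radii $r$ and $Kr$ is at most $K^{-5/4+o(1)}$~\cite{SW}.

(c) In a large disc with $+$ boundary, rescaled to unit radius, the set of hulls converges in law, as a set of curves in the uniform metric, to the conformal loop ensemble CLE$_6$. Almost surely a given point lies on no limiting loop, so the loops have zero Lebesgue measure~\cite{CN}.

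(d) The successive loops of CLE$_6$ around the origin have conformal radii, seen from the origin, whose logarithms decrease by independent identically distributed steps of mean $2\sqrt3\,\pi$~\cite{SSW}.

Covering the rhombus by discs, we see from (a) that any family of edge-disjoint wall arcs of diameter at least $r$ in the initial sample satisfies
\begin{equation}
\av{\text{number of arcs}}\le CL^2/r^2 .
\label{eq:cover}
\end{equation}

\begin{proof}[Proof of the upper bound in Theorem~\ref{th:growth}]
For each $a$, the crossings are edge-disjoint and have diameter at least $w/2$. Equation~(\ref{eq:cover}) gives $\av{\sum_{\rm hulls}X_w(0)}\le CL^2/w^2$, and by Lemma~\ref{lem:length} the same bound holds at all later times. Set $t_0=0$ and $t_{n+1}=t_n+12\ell_n^2$, with $\ell_n=12\cdot2^n$. Apply Eq.~(\ref{eq:length}) from time $t_n$ with $w=2^n$, and sum over hulls:
\begin{equation}
\rho(t_{n+1})\le\tfrac14\rho(t_n)+C\,2^{-n}.
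\end{equation}
Since $\rho(0)\le6$, induction gives $\rho(t_n)\le C2^{-n}$. As $t_n\le C4^n$ and $\rho$ does not increase, $\rho(t)\le Ct^{-1/2}$.
\end{proof}

We now come to the areas. At $t=0$ the required statement is the law of Cardy and Ziff~\cite{CZ}, whose constant was confirmed in the continuum in Ref.~\cite{SSW}. We include its transfer to the lattice for completeness.

\begin{lemma}\label{lem:static}
If $u\to\infty$ and $L^2/u\to\infty$, then $\av{\,|u\,\cN(u,0)/L^2-2c_h|\,}\to0$.
\end{lemma}

\begin{proof}
Consider first percolation on the whole lattice. Let $\mu(I)$ be the mean number of hulls that surround the origin and have $\ln A\in I$. A hull surrounds $A$ sites, so the mean number per site of hulls with area above $u$ is
\[
N_0(u)=\int_{y>\ln u}e^{-y}\,\mu(dy).
\]
A hull of area $A$ around the origin has diameter at least $c\sqrt A$ and passes within $C\sqrt A$ of the origin. By (a), the number of these hulls with $\ln A$ in a given unit interval has a bounded second moment. To obtain $uN_0(u)\to2c_h$ it is then enough to show that $\av{Z_u}\to2c_h\int\phi$ for every continuous $\phi$ of compact support. Here $Z_u=\sum\phi(\ln(A/u))$, summed over the hulls around the origin.

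Let $Z_{u,K}$ be the same sum after the spins outside the disc of radius $K\sqrt u$ have been turned to $+1$. The two sums agree unless, in one of the two configurations, a wall runs from distance $C_\phi\sqrt u$ to distance $K\sqrt u/2$. By (a) and the Cauchy-Schwarz inequality,
\begin{equation}
|\av{Z_u}-\av{Z_{u,K}}|\le C_\phi K^{-\eta/2}.
\label{eq:trunc}
\end{equation}
At fixed $K$, fact (c) implies that the winding numbers of the hulls about the origin and their rescaled areas converge. No limiting loop is counted twice. Indeed, if two rescaled hulls stayed within $\delta$ of each other along an interior arc of fixed diameter, they would produce at least $c/\delta$ boxes of side of order $\delta$ with four wall arcs leaving each. By (b), the mean number of such boxes is at most $\delta^{-3/4+o(1)}$. Fact (a) gives uniform integrability, and hence
\[
\lim_{u\to\infty}\av{Z_{u,K}}=\int\phi(y+2\ln K)\,\nu(dy),
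\]
where $\nu$ is the analogue of $\mu$ for CLE$_6$ in the unit disc.

By Eq.~(\ref{eq:trunc}), $\lim_u\av{Z_u}$ exists and equals the limit of this integral as $K\to\infty$. The limit is unchanged when $\phi$ is translated, so it equals $\beta\int\phi$ for a constant $\beta$. Consequently the mean number of CLE$_6$ loops around the origin with area at least $\pi r^2$ is asymptotic to $2\beta\ln(1/r)$ as $r\to0$.

These loops include all loops around the origin at distance at least $r$ from it. The remaining ones have bounded mean number, by (a) and Fatou's lemma. Koebe's theorem, fact (d) and the elementary renewal theorem show that the mean number at distance at least $r$ is asymptotic to $\ln(1/r)/(2\sqrt3\,\pi)$. Thus $\beta=1/(4\sqrt3\,\pi)=2c_h$.

Return to the rhombus. Its hulls coincide with those of the whole lattice unless they reach the boundary. Covering the boundary by discs and using (a), we get
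\[
|\av{\cN(u,0)}-L^2N_0(u)|\le C(1+L/\sqrt u),
\]
which is negligible compared with $L^2/u$.

It remains to bound the fluctuations. By Eq.~(\ref{eq:cover}), hulls of diameter above $K\sqrt u$ contribute at most $CL^2/(K^2u)$ on average. Assign each of the others, by a fixed rule, to a cell of side $\sqrt u$ that it meets. The count in a cell has a bounded second moment and is independent of the counts beyond distance $CK\sqrt u$. The total therefore has variance at most $CK^2L^2/u$, which is $o(L^4/u^2)$. Letting $K\to\infty$ last completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:hull}]
Fix $0<\varepsilon<1$. Call a hull {\it atypical} if $|M(t)|>\varepsilon u$, and let $B$ be the number of atypical hulls. Chebyshev's inequality, Lemma~\ref{lem:area} and the upper bound on $\rho$ give
\begin{equation}
\av B\le\frac{L^2}{\varepsilon^2u^2}\int_0^t\rho(s)\,ds\le\frac{CL^2}{\varepsilon^2u^{3/2}} .
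\label{eq:bad}
\end{equation}
By Eq.~(\ref{eq:mart}), a typical hull with initial area above $(1+\varepsilon)u$ has area above $A$ at time $t$. Conversely, a typical hull with area above $A$ at time $t$ has $\tau>t$, and so its initial area was above $(1-\varepsilon)u$. No hull is created, and therefore
\begin{equation}
\begin{split}
\cN(A,t)&\ge\cN((1+\varepsilon)u,0)-B,\\
\cN(A,t)&\le\cN((1-\varepsilon)u,0)+B .
\end{split}
\label{eq:sandwich}
\end{equation}
Multiply by $u/L^2$. By Lemma~\ref{lem:static} and Eq.~(\ref{eq:bad}), the right-hand sides converge in mean to $2c_h/(1\pm\varepsilon)$, and the error bounds depend only on $u$, $L$ and $\varepsilon$. Letting $\varepsilon\to0$ gives Eq.~(\ref{eq:main}).
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{th:growth}]
When $t$ and $L^2/t$ exceed a suitable constant, Theorem~\ref{th:hull} gives $\av{\cN(t,t)}\ge c_hL^2/(7t)$. Each of these hulls has $P\ge c\sqrt t$, and so $\rho(t)\ge ct^{-1/2}$. Smaller $t\ge1$ are covered by the monotonicity of $\rho$.
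\end{proof}

Two consequences are worth recording. First, the number of hulls per site is asymptotic to $c_h/(3t)$, so the mean perimeter per hull is of order $t^{1/2}$. A typical surviving hull thus has $P\propto A^{1/2}$, the regular geometry observed in Ref.~\cite{Almeida}. Second, let $n_1(t)$ be the mean number per site of hulls enclosing exactly one site. Only these can disappear, and each does so at rate six, so $6n_1=-L^{-2}\,d\av{\cN(0,t)}/dt$. Theorem~\ref{th:hull} then yields
\begin{equation}
\int_t^{2t}n_1(s)\,ds\sim\int_t^{2t}\frac{2c_h}{(6s)^2}\,ds .
\end{equation}
In this time-averaged sense Eq.~(\ref{eq:nh}) holds even at the smallest possible area.

An experiment sees only part of its sample. In Ref.~\cite{Exp} the domains touching the border of the image were discarded, and the procedure was checked by simulation. In the present model it can be justified. Place a $b\times b$ rhombic window uniformly at random inside the sample, and keep only the hulls whose enclosed sites all lie in it. If $u$, $b^2/u$ and $L/b$ tend to infinity, the mean number of kept hulls with area above $A$ is $(2c_h+o(1))\,b^2/u$.

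Indeed, any hull is kept with probability at most $b^2/(L-b+1)^2$, which with Theorem~\ref{th:hull} gives the upper bound. For the lower bound, take the typical hulls of initial area above $(1+\varepsilon)u$. Drop those of initial diameter above $K\sqrt u$, and those that start within $Cb$ of the sample boundary. By (a), this removes at most $CL^2/(K^2u)+CLb/u$ hulls on average. By Lemma~\ref{lem:length}, each remaining hull stays within $CK\sqrt u$ of its starting position, and so is kept with probability $(1-o(1))\,b^2/L^2$. Letting $K\to\infty$ and $\varepsilon\to0$ proves the claim.

To conclude, we have derived the $t^{1/2}$ growth law and the hull-enclosed area distribution, with both of its constants, from the microscopic dynamics of a spin model quenched from infinite temperature. Neither a continuum equation of motion nor the scaling hypothesis was assumed. The proof uses the stack rule in an essential way, and it does not cover dynamics in which walls reconnect, or positive temperature. It also leaves open the scaling function of the pair correlation and the rate of convergence in Eq.~(\ref{eq:main}).

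\end{document}
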